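\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}
\usepackage{enumerate}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\newtheorem{remark}[thrm]{Remark}
\newtheorem{example}[thrm]{Example}
\numberwithin{equation}{section}

\newcommand{\bb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}

\title[Triangulating the Thickened Bisubmodular Polytope]{A Regular Unimodular Triangulation of the Thickened Bisubmodular Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Minkowski sum of an integral bisubmodular polytope and the unit cube always has a regular unimodular triangulation. We deduce that the same holds for every lattice polytope whose normal fan lies between the fan of the cube and the type $B$ Coxeter fan, which settles the triangulation problem for smooth polytopes on all toric wonderful blow-ups of $(\bb P^1)^n$. The best previous general result for these polytopes was a triangulation whose simplex volumes are powers of two.
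\end{abstract}

\maketitle

\section{Introduction}

It is a long-standing open problem whether every smooth lattice polytope has a unimodular triangulation \cite{HPPS}. One reason to want such triangulations comes from toric geometry. Oda asked whether every smooth polytope has the integer decomposition property \cite{Oda}, and Sturmfels asked about the equations and Gr\"obner bases of the corresponding toric varieties \cite{St97}. A regular unimodular triangulation gives the integer decomposition property together with a squarefree initial ideal \cite{St96}. Most constructions that work in every dimension need facet normals or edge directions of a very restricted kind. They apply, for instance, when the facet normals form a unimodular system or are roots of type $B$ \cite{HPPS}, and when the edges are parallel to roots of type $A$ \cite{BL}. Corey and Payne have treated all smooth reflexive polytopes of dimension at most nine by computer \cite{CP}. Lebedev proved the integer decomposition property for boxes with separated corner cuts, a family which includes many smooth polytopes \cite{Leb}.

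A second reason comes from discrete convexity. The lattice polytopes whose \emph{edges} are parallel to roots of type $B$ are the integral bisubmodular polytopes, or type $B$ generalized permutahedra \cite{BC,ACEP,EFLS}. They include the delta-matroid polytopes and the zonotopes of signed graphs. Backman and Liu proved that in type $A$ all such polytopes have regular unimodular triangulations \cite{BL}, and Backman and Santos found flag ones for unimodular zonotopes \cite{BS}. In type $B$ the statement is false, because
\begin{equation}\label{reeve}
T=\conv\{0,\ e_1+e_2,\ e_1+e_3,\ e_2+e_3\}
\end{equation}
is an empty simplex of normalized volume $2$; see \cite{Mor} for further failures of normality. Vall\'ee recently showed that every integral bisubmodular polytope has a regular triangulation in which all normalized volumes are powers of two \cite{Val}.

The two topics meet in the smooth polytopes obtained by truncating faces of a box. These have edges of type $B$, and their facet normals can be arbitrary vectors in $\{-1,0,1\}^n$, so in general none of the constructions of unimodular triangulations above applies to them. In this paper we remove the powers of two from Vall\'ee's theorem for every polytope of the form $Q+[0,1]^n$, where $Q$ is an arbitrary integral bisubmodular polytope. We then show that every lattice polytope whose normal fan refines the fan of the cube and coarsens the type $B$ Coxeter fan has this form. Hence the polytope of every ample line bundle on every toric wonderful blow-up of $(\bb P^1)^n$, including the type $B$ permutahedral variety, has a regular unimodular triangulation. The result extends to Cayley sums. We do not settle the problem for arbitrary smooth polytopes, and we make no claim that our triangulations are flag. See Remark \ref{open}.

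\section{Preliminaries}

Background on polytopes and triangulations can be found in \cite{Zie,DRS,HPPS}. We write $e_1,\dots,e_n$ for the standard basis of $\bb R^n$ and $C=[0,1]^n$ for the unit cube. The \emph{support function} of a polytope $P$ is $h_P(\rho)=\max_{x\in P}\langle\rho,x\rangle$. It is additive under Minkowski sums.

The \emph{roots of type $B$} are the vectors $\pm e_i$ and $\pm e_i\pm e_j$ with $i\neq j$. The hyperplanes orthogonal to them cut out the \emph{Coxeter fan}. This fan is the barycentric subdivision of the \emph{orthant fan}, which is the normal fan of $C$. Its rays are spanned by the nonzero elements of
\[
\mc S=\{-1,0,1\}^n .
\]

\begin{definition}\label{bdef}
An \emph{integral bisubmodular polytope}, or \emph{$B$-polytope} for short, is a lattice polytope $P\subset\bb R^n$ satisfying the following conditions, which are equivalent by \cite{ACEP}:
\begin{enumerate}
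\item every edge of $P$ is parallel to a root of type $B$;
\item $h_P$ is linear on every cone of the Coxeter fan.
\end{enumerate}
\end{definition}

A $B$-polytope need not be full-dimensional; in particular, a lattice point is a $B$-polytope. The next lemma is standard \cite{BC,EFLS}, and we include its short proof.

\begin{lem}\label{basic}
Let $P,P_1,\dots,P_r$ be $B$-polytopes.
\begin{enumerate}[(a)]
\item $P_1+\dots+P_r$ is a $B$-polytope.
\item For real numbers $\mu_1,\dots,\mu_r\ge0$, a point $w$ lies in $\sum_u\mu_uP_u$ if and only if $\langle\rho,w\rangle\le\sum_u\mu_uh_{P_u}(\rho)$ for all $\rho\in\mc S$.
\item For $c\in\bb Z$, each of $P\cap\{x_i\ge c\}$ and $P\cap\{x_i\le c\}$ is empty or a $B$-polytope.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\sum_u\mu_uh_{P_u}$ is linear on the cones of the Coxeter fan, and these cones are generated by elements of $\mc S$. This gives (a) and (b).

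In (c), a new vertex is a point where an edge of $P$ crosses the hyperplane $x_i=c$. That edge has lattice endpoints and is parallel to a root with $i$-th coordinate $\pm1$, so the new vertex is a lattice point. An edge which is not contained in an edge of $P$ is the intersection of the hyperplane with a $2$-face of $P$, on which $x_i$ is not constant. The directions of this face are spanned by two roots. If one of them has $i$-th coordinate zero, the new edge is parallel to it. Otherwise we may take them to be $e_i+\delta$ and $e_i+\delta'$, where $\delta,\delta'$ are distinct elements of $\{0\}\cup\{\pm e_j:j\ne i\}$. The new edge is then parallel to $\delta-\delta'$, which is a multiple of a root.
\end{proof}

\begin{definition}
Let $A$ be a finite subset of a polytope $P$ containing its vertices, and let $\omega:A\to\bb R$. The \emph{regular subdivision induced by $\omega$} consists of the sets $\conv\{a\in A:\varphi(a)=\omega(a)\}$, where $\varphi$ ranges over the affine functions with $\varphi\le\omega$ on $A$. It is a \emph{unimodular triangulation} if each of these sets is a lattice simplex whose vertices affinely generate all lattice points in its affine span.
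\end{definition}

\begin{definition}
The \emph{Cayley sum} of polytopes $P_1,\dots,P_m\subset\bb R^n$ is
\[
P_1*\dots*P_m=\conv\bigcup_{s=1}^m\bigl(P_s\times\{e_s\}\bigr)\subset\bb R^n\times\bb R^m .
\]
\end{definition}

The cone over the Cayley sum consists of the pairs $(w,k)$ with $k\in\bb R^m_{\ge0}$ and $w\in\sum_sk_sP_s$. For $m=1$ the Cayley sum is a copy of $P_1$.

\begin{definition}
A full-dimensional lattice polytope is \emph{smooth} if the primitive edge directions at each vertex form a lattice basis.
\end{definition}

Smooth polytopes correspond to ample line bundles on smooth projective toric varieties, with the normal fan of the polytope being the fan of the variety. The orthant fan is the fan of $(\bb P^1)^n$.

\section{A greedy triangulation}

Our main result is the following.

\begin{thrm}\label{main}
For every integral bisubmodular polytope $Q\subset\bb R^n$, the polytope $Q+[0,1]^n$ has a regular unimodular triangulation.
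\end{thrm}

We first describe the plan. We shrink $Q+C$ to its lattice points through a tree of $B$-polytopes, and we write a point as a convex combination by pushing mass down the tree greedily. If no step changes the support function by more than $1$ on $\mc S$, then the greedy amounts are integers. This is the mechanism behind Lov\'asz's proof of Edmonds' disjoint branchings theorem \cite{Lov} and its capacitated version \cite{GM}. As in the construction of Backman and Liu \cite{BL}, we fix one coordinate at a time and combine heights on widely separated scales. In type $B$, removing one layer from a polytope can change its support function by $2$. The cube allows us to split such a step into two steps of size $1$, and to recover the summand we have used before the next layer is removed.

\begin{definition}\label{tree}
A \emph{partial shrinking tree} for a $B$-polytope $P$ is a finite rooted tree with a $B$-polytope $P_u$ attached to each node $u$, and $P$ attached to the root, such that:
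\begin{enumerate}[(S1)]
\item if $v$ is a child of $u$, then $P_v\subseteq P_u$ and $h_{P_u}(\rho)-h_{P_v}(\rho)\le1$ for all $\rho\in\mc S$;
\item if $u$ is not a leaf, then every vertex of $P_u$ lies in $P_v$ for some child $v$ of $u$.
\end{enumerate}
It is a \emph{shrinking tree} if $P_\ell$ is a single point $p_\ell$ for every leaf $\ell$.
\end{definition}

The differences in (S1) are nonnegative integers, so each is $0$ or $1$. Different nodes may carry the same polytope. We will need two lemmas.

\begin{lem}\label{segment}
Let $Q$ be a $B$-polytope and $1\le i\le n$. Then $Q+[0,e_i]$ has a partial shrinking tree in which $x_i$ is constant on the polytope of every leaf.
\end{lem}

\begin{proof}
Let $[m_0,m_1]$ be the range of $x_i$ on $Q$. For integers $m_0\le a\le b\le m_1$ put $Q[a,b]=Q\cap\{a\le x_i\le b\}$. Call a pair $(\alpha,\beta)$ of elements of $\half\bb Z$ \emph{admissible} if
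\[
m_0\le\fl\alpha\le\ce\beta\le m_1\qquad\text{and}\qquad\ce\alpha\le\fl\beta+1 .
\]
For such a pair define
\[
R(\alpha,\beta)=\bigl(Q[\fl\alpha,\ce\beta]+[0,e_i]\bigr)\cap\{\ce\alpha\le x_i\le\fl\beta+1\}.
\]
The range of $x_i$ on $R(\alpha,\beta)$ is exactly $[\ce\alpha,\fl\beta+1]$, and $R(\alpha,\beta)$ is a $B$-polytope by Lemma \ref{basic}.

The root of our tree carries $R(m_0,m_1)=Q+[0,e_i]$. A node labeled $(\alpha,\beta)$ is a leaf if $\ce\alpha=\fl\beta+1$, in which case $x_i$ is constant on its polytope. Otherwise
\begin{equation}\label{nonleaf}
\ce\alpha\le\fl\beta,
\end{equation}
and we give the node two children, labeled $(\alpha+\half,\beta)$ and $(\alpha,\beta-\half)$. They are admissible by \eqref{nonleaf} and the identities
\[
\fl{\alpha+\half}=\ce\alpha,\quad\ce{\alpha+\half}=\fl\alpha+1,\quad\ce{\beta-\half}=\fl\beta,\quad\fl{\beta-\half}=\ce\beta-1 .
\]
The difference $\beta-\alpha$ drops by $\half$ at each step and is nonnegative at every non-leaf, so the tree is finite. The polytope of each child is contained in that of its parent.

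Assume \eqref{nonleaf}, and write $R=R(\alpha,\beta)$ and $R'=R(\alpha+\half,\beta)$. We claim that every vertex $x$ of $R$ satisfies:
\begin{enumerate}[(i)]
\item if $x_i>\ce\alpha$, then $x\in R'$;
\item there is $\delta\in\{0,\pm e_1,\dots,\pm e_n\}$ with $x+\delta\in R'$.
\end{enumerate}

Suppose first that $\alpha=a$ is an integer. Then $R'=R\cap\{x_i\ge a+1\}$, and (i) holds because $x$ is a lattice point. If $x_i=a$, then $x\in Q[a,a]$. Since $a\le\fl\beta$, we get $x+e_i\in R'$.

Suppose next that $\alpha=a+\half$ with $a\in\bb Z$. Then $a+1\le\fl\beta$ and
\begin{align*}
R&=\bigl(Q[a,\ce\beta]+[0,e_i]\bigr)\cap\{a+1\le x_i\le\fl\beta+1\},\\
R'&=\bigl(Q[a+1,\ce\beta]+[0,e_i]\bigr)\cap\{x_i\le\fl\beta+1\}.
\end{align*}
If $x_i\ge a+2$, write $x=q+te_i$ with $q\in Q[a,\ce\beta]$ and $0\le t\le1$. Then $q_i\ge a+1$, so $x\in R'$. This proves (i).

If $x_i=a+1$, then $x$ is a vertex of the face $R\cap\{x_i=a+1\}$. This face is the image of $Q[a,a+1]$ under the affine map $q\mapsto q+(a+1-q_i)e_i$. Hence $x$ is the image of a vertex $q$ of the $B$-polytope $Q[a,a+1]$, and $q_i\in\{a,a+1\}$. If $q_i=a+1$, then $x=q\in R'$. If $q_i=a$, then $x=q+e_i$. In this case $q$ does not maximize $x_i$ on $Q[a,a+1]$, so it has a neighboring vertex $q'$ with $q'_i=a+1$. The vector $q'-q$ is parallel to a root and has $i$-th coordinate $1$. Therefore $q'-q=e_i+\delta$ with $\delta\in\{0\}\cup\{\pm e_j:j\neq i\}$, and
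\[
x+\delta=q'\in Q[a+1,a+1]\subseteq R' .
\]
This proves the claim.

Let $\bar Q$ be the image of $Q$ under $x_i\mapsto-x_i$. The reflection $x_i\mapsto1-x_i$ carries $R(\alpha,\beta)$ to the polytope $R(-\beta,-\alpha)$ built from $\bar Q$, and it exchanges the two children. So (ii) also holds for the child $R(\alpha,\beta-\half)$, and this child contains every vertex $x$ of $R$ with $x_i<\fl\beta+1$.

By \eqref{nonleaf}, every vertex of $R$ satisfies $x_i>\ce\alpha$ or $x_i<\fl\beta+1$. This gives (S2). For (S1), apply (ii) to a vertex of $R$ maximizing $\rho\in\mc S$, and note that $|\langle\rho,\delta\rangle|\le1$.
\end{proof}

The second lemma is stated for Cayley sums, since this costs nothing extra. Theorem \ref{main} needs only the case $m=1$.

\begin{lem}\label{greedy}
If the $B$-polytopes $P_1,\dots,P_m$ have shrinking trees, then $P=P_1*\dots*P_m$ has a regular unimodular triangulation.
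\end{lem}

\begin{proof}
List all nodes of the $m$ trees as $u_1,\dots,u_N$, so that $u_1,\dots,u_m$ are the roots and every other node comes after its parent. From here on, $P_u$ denotes the polytope attached to the node $u$. For a leaf $\ell$ of the $s$-th tree put $a_\ell=(p_\ell,e_s)$. These are lattice points of $P$, and by (S2) they include all vertices of $P$.

For a real vector $\lambda$ indexed by the leaves and a node $u$, let $\lambda(u)$ be the sum of $\lambda_\ell$ over the leaves $\ell$ of the subtree rooted at $u$. We order such vectors lexicographically by $(\lambda(u_1),\dots,\lambda(u_N))$. This is a total order, because every leaf occurs in the list. For $z=(w,k)\in\cone(P)$ let
\[
\Lambda(z)=\Bigl\{\lambda\ge0:\sum_\ell\lambda_\ell a_\ell=z\Bigr\}.
\]
We will show that the lexicographically largest element of $\Lambda(z)$ is integral whenever $z$ is, and then realize it as the minimizer of a height function.

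\smallskip
\emph{The greedy procedure.} For $m\le j\le N$, a \emph{$j$-state} is a function $\mu:\{u_1,\dots,u_j\}\to\bb R_{\ge0}$ which has total mass $k_s$ on the $s$-th tree for each $s$, and satisfies
\[
w\in\sum_u\mu(u)P_u .
\]
The $N$-states supported on the leaves are exactly the elements of $\Lambda(z)$. The \emph{$j$-th collapse} of an $N$-state moves the mass of every node to the first element of $\{u_1,\dots,u_j\}$ on the path from that node to its root, the node itself included. Mass only moves to larger polytopes, so the result is a $j$-state.

Let $\mu_m$ be the $m$-state with $\mu_m(u_s)=k_s$. For $j>m$, let $u$ be the parent of $u_j$. Obtain $\mu_j$ from $\mu_{j-1}$ by moving mass $t_j$ from $u$ to $u_j$, where $t_j\ge0$ is as large as possible subject to $\mu_j$ being a $j$-state. By Lemma \ref{basic}(b) and (S1), the number $t_j$ is the minimum of $\mu_{j-1}(u)$ and the numbers
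\[
\sum_v\mu_{j-1}(v)h_{P_v}(\rho)-\langle\rho,w\rangle\qquad\text{for }\rho\in\mc S\text{ with }h_{P_u}(\rho)-h_{P_{u_j}}(\rho)=1 .
\]
It follows by induction that all the $\mu_j$ are integral if $z$ is integral. Note also that the $j$-th collapse of $\mu_N$ is $\mu_j$, since a move made after step $j$ does not change the $j$-th collapse.

We claim that $\mu_N$ is supported on the leaves. Suppose that $\mu_N(u)>0$ for a non-leaf $u$. Write $w=\sum_v\mu_N(v)y_v$ with $y_v\in P_v$, and write $y_u=\theta p+(1-\theta)y'$ with $p$ a vertex of $P_u$, $y'\in P_u$ and $0<\theta\le1$. By (S2) we have $p\in P_{u_j}$ for some child $u_j$ of $u$. Moving mass $\eta=\theta\mu_N(u)$ from $u$ to $u_j$ therefore turns $\mu_N$ into another $N$-state. Its $j$-th collapse is a $j$-state, obtained from $\mu_{j-1}$ by moving mass $t_j+\eta$ from $u$ to $u_j$. This contradicts the choice of $t_j$.

Thus $\mu_N$ defines an element $\lambda^*=\lambda^*(z)$ of $\Lambda(z)$, and $\lambda^*(u_j)=t_j$ for $j>m$. We claim that $\lambda^*$ is the lexicographically largest element. Every $\lambda\in\Lambda(z)$ has $\lambda(u_s)=k_s$ for $s\le m$. The $j$-th collapse of $\lambda$ assigns to a node $v$ the number $\lambda(v)$ minus the sum of $\lambda(v')$ over the children $v'$ of $v$ in $\{u_1,\dots,u_j\}$. Suppose that $j>m$ and that $\lambda$ agrees with $\lambda^*$ at $u_1,\dots,u_{j-1}$. Then the $j$-th collapse of $\lambda$ is obtained from $\mu_{j-1}$ by moving mass $\lambda(u_j)$ to $u_j$ from its parent. It is a $j$-state, so $\lambda(u_j)\le t_j=\lambda^*(u_j)$. This proves the claim.

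\smallskip
\emph{The heights.} Let $L$ be the space of vectors $y$ with $\sum_\ell y_\ell a_\ell=0$. A \emph{circuit} is a nonzero element of $L$ with minimal support. Up to scaling there are finitely many circuits. We may therefore choose $\epsilon>0$ so small that, for every circuit $y$, the number $\sum_j\epsilon^jy(u_j)$ has the sign of the first nonzero $y(u_j)$. Define $c_\ell$ for each leaf $\ell$ by the identity
\[
\langle c,\lambda\rangle=-\sum_{j=1}^N\epsilon^j\lambda(u_j).
\]

For every $z\in\cone(P)$, the vector $\lambda^*(z)$ is the unique minimizer of $\langle c,\cdot\rangle$ on $\Lambda(z)$. Indeed, let $\lambda\in\Lambda(z)$ be different from $\lambda^*$. By conformal decomposition, $\lambda-\lambda^*$ is a sum of circuits $y$ such that each $y_\ell$ lies between $0$ and $\lambda_\ell-\lambda^*_\ell$. Each such $y$ has $\lambda^*+y\in\Lambda(z)$, so its first nonzero $y(u_j)$ is negative. Hence $\langle c,y\rangle>0$ for each $y$, and $\langle c,\lambda\rangle>\langle c,\lambda^*\rangle$.

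Let $A$ be the set of points $a_\ell$, and put $\omega(a)=\min\{c_\ell:a_\ell=a\}$. Consider a cell $\sigma$ of the subdivision induced by $\omega$, defined by an affine function $\varphi\le\omega$. We may take $\varphi$ to be linear, since $P$ lies in the hyperplane $\sum_sk_s=1$. Then $\varphi(a_\ell)\le c_\ell$ for all $\ell$, and $\sigma=\conv\{a_\ell:\ell\in E\}$, where $E$ is the set of leaves at which equality holds.

Let $\lambda\ge0$ be supported on $E$, and let $z=\sum_\ell\lambda_\ell a_\ell$. For every $\lambda'\in\Lambda(z)$ we have $\langle c,\lambda\rangle=\varphi(z)\le\langle c,\lambda'\rangle$. Thus $\lambda=\lambda^*(z)$. In particular, every point of $\cone(\sigma)$ has only one expression as a nonnegative combination of the vectors $a_\ell$, $\ell\in E$, so these vectors are linearly independent. The coefficients are integers when the point is integral. The half-open parallelepiped spanned by these vectors therefore contains no nonzero lattice point, and they form a basis of the lattice in their linear span. Hence $\sigma$ is a unimodular simplex.
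\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{greedy} it is enough to construct a shrinking tree for $Q+C$.

Adding a fixed $B$-polytope $D$ to every polytope of a partial shrinking tree gives another partial shrinking tree. The differences of support functions are unchanged, and (S2) persists because every vertex of $P_u+D$ is the sum of a vertex of $P_u$ and a vertex of $D$.

Put $D_i=[0,e_{i+1}]+\dots+[0,e_n]$, so that $D_0=C$ and $D_n=\{0\}$. We show by induction on $i$ that $Q+C$ has a partial shrinking tree in which every leaf carries a polytope $Q'+D_i$, where $Q'$ is a $B$-polytope on which $x_1,\dots,x_i$ are constant. For $i=0$ we take a single node.

Given such a tree for $i-1$, consider a leaf carrying
\[
Q'+D_{i-1}=(Q'+[0,e_i])+D_i .
\]
Take the tree that Lemma \ref{segment} provides for $Q'+[0,e_i]$, add $D_i$ to all of its polytopes, and identify its root with this leaf. Each new leaf carries a polytope $R+D_i$, where $x_i$ is constant on $R$. The coordinates $x_1,\dots,x_{i-1}$ are also constant on $R$, because $R\subseteq Q'+[0,e_i]$. Doing this at every leaf completes the induction. For $i=n$ all leaves carry points.
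\end{proof}

The proof gives the following more precise and more general statement.

\begin{thrm}\label{explicit}
Let $Q_1,\dots,Q_m\subset\bb R^n$ be integral bisubmodular polytopes. Form the shrinking trees of $Q_1+C,\dots,Q_m+C$ as above, and list their nodes as $u_1,\dots,u_N$, with the roots first and every parent before its children. For all sufficiently small $\epsilon>0$, the function
\[
\omega(a)=\min_{\ell\,:\,a_\ell=a}\Bigl(-\sum_{j\,:\,u_j\text{ is }\ell\text{ or an ancestor of }\ell}\epsilon^j\Bigr)
\]
induces a unimodular triangulation of $(Q_1+C)*\dots*(Q_m+C)$.
\end{thrm}

\begin{proof}
This is the height function in the proof of Lemma \ref{greedy}.
\end{proof}

We now turn to smooth polytopes. For these the cube does not have to be added, because it is already a summand.

\begin{cor}\label{fans}
Let $P\subset\bb R^n$ be a lattice polytope whose normal fan refines the orthant fan and coarsens the type $B$ Coxeter fan. Then $P$ has a regular unimodular triangulation. So does every Cayley sum of such polytopes.
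\end{cor}

\begin{proof}
By Theorem \ref{explicit} it suffices to show that $P=Q+C$ for a $B$-polytope $Q$. For a chamber $\kappa$ of the Coxeter fan, let $p_\kappa$ and $c_\kappa$ be the vertices of $P$ and $C$ whose normal cones contain $\kappa$. On $\kappa$, the function $h_P-h_C$ is given by pairing with the lattice point $q_\kappa=p_\kappa-c_\kappa$.

Let $\kappa$ and $\kappa'$ be adjacent chambers, and let $\gamma$ be the root which vanishes on their common wall and is positive on the interior of $\kappa$. Since $\gamma$ is primitive and $h_P$ is convex, $p_\kappa-p_{\kappa'}=t\gamma$ for an integer $t\ge0$. If $\gamma$ is not of the form $\pm e_i$, then $c_\kappa=c_{\kappa'}$. If $\gamma=\pm e_i$, then $c_\kappa-c_{\kappa'}=\gamma$. In this case $\kappa$ and $\kappa'$ lie in different orthants, hence in different maximal cones of the normal fan of $P$, and so $t\ge1$.

In both cases $q_\kappa-q_{\kappa'}$ is a nonnegative multiple of $\gamma$. Thus $h_P-h_C$ is convex across every wall of the Coxeter fan, and therefore convex. It is the support function of the lattice polytope $Q=\conv\{q_\kappa\}$, and it is linear on the cones of the Coxeter fan. So $Q$ is a $B$-polytope and $P=Q+C$.
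\end{proof}

A \emph{toric wonderful blow-up} of $(\bb P^1)^n$ is obtained by choosing a building set of torus-invariant subvarieties and blowing up its members in order of increasing dimension. Its fan is the nested set fan of the building set. This is a smooth stellar subdivision of the orthant fan, and further stellar subdivisions lead from it to the barycentric subdivision \cite{FM}. Examples include the blow-up along any family of pairwise disjoint invariant subvarieties, the toric varieties of the graph cubeahedra \cite{DHV}, and the type $B$ permutahedral variety, where all invariant subvarieties are blown up.

\begin{cor}\label{wonderful}
Let $X$ be a toric wonderful blow-up of $(\bb P^1)^n$, and let $P$ be the smooth polytope of an ample line bundle on $X$. Then $P$ has a regular unimodular triangulation. In particular, its toric ideal has a squarefree initial ideal, and every lattice point of $kP$ is a sum of $k$ lattice points of $P$ whose distinct values are affinely independent.
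\end{cor}

\begin{proof}
The normal fan of $P$ is the fan of $X$, so Corollary \ref{fans} applies. The statement on initial ideals is \cite[Corollary 8.9]{St96}. For the last statement, express the given point in terms of the vertices of a simplex whose $k$-th dilate contains it.
\end{proof}

The last property is the integer Carath\'eodory property studied in \cite{GR}. It holds for all the polytopes in Theorem \ref{explicit}, whether or not they are smooth. These include every zonotope generated by roots of type $B$ among which are $e_1,\dots,e_n$.

\begin{example}
Let $T$ be the simplex \eqref{reeve}, which has no unimodular triangulation. The polytope $T+[0,1]^3$ is the cube $[0,2]^3$ with the corners $(2,2,2)$, $(2,0,0)$, $(0,2,0)$ and $(0,0,2)$ cut off at depth one. It is smooth, and it has edges parallel to both $e_i+e_j$ and $e_i-e_j$ for every $i\ne j$.

We list the polytopes in the tree of Lemma \ref{segment} for $Q=T$ and $i=1$. Let
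\[
T_0=\conv\{(0,0,0),(0,1,1)\},\qquad T_1=\conv\{(1,1,0),(1,0,1)\},
\]
and let $S=\{1\}\times[0,1]^2$.
\[
\begin{array}{c|c|c}
(\alpha,\beta)&R(\alpha,\beta)&\text{polytopes of the children}\\\hline
(0,1)&T+[0,e_1]&R(\half,1),\ R(0,\half)\\[2pt]
(\half,1)&\conv(S\cup(T_1+e_1))&R(1,1),\ S\\[2pt]
(0,\half)&\conv(T_0\cup S)&S,\ R(0,0)\\[2pt]
(1,1)&T_1+[0,e_1]&T_1+e_1,\ T_1\\[2pt]
(0,0)&T_0+[0,e_1]&T_0+e_1,\ T_0
\end{array}
\]
For $\rho=(-1,-1,-1)$ we have $h_T(\rho)=0$ and $h_{T_1}(\rho)=-2$, so passing directly from $T$ to $T_1$ would violate (S1). Along the path $R(0,1)$, $R(\half,1)$, $R(1,1)$ the support function takes the values $0,-1,-2$ at $\rho$.
\end{example}

\begin{remark}\label{open}
The simplex $T$ shows that the cube cannot simply be omitted from Theorem \ref{main}. Our argument does not decide whether $2Q$ has a unimodular triangulation for every $B$-polytope $Q$, nor does it cover every smooth $B$-polytope, since a smooth $B$-polytope need not have the cube as a summand. We also do not know whether the polytopes of Corollary \ref{wonderful} always have a regular unimodular triangulation which is flag. That would give their toric ideals squarefree quadratic initial ideals, and so answer the question of Sturmfels \cite{St97} for these varieties.
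\end{remark}

\end{document}
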